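\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\para}[1]{\vspace{3mm}\noindent\textbf{#1.}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\p}{\partial}
\newcommand{\db}{\overline\partial}
\newcommand{\Db}{\overline D}
\newcommand{\ii}{\mathsf i}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Dom}{Dom}
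\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Density of states with periodic obstacles]{A Bourgain--Klein-type density of states bound for the planar magnetic Schr\"odinger operator with periodic obstacles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the density of states of a magnetic Schr\"odinger operator in a periodically perforated plane is log-H\"older continuous. The magnetic field and the electric potential are arbitrary bounded functions. Each obstacle may carry its own Aharonov--Bohm flux and either the Dirichlet or the Neumann condition. Without obstacles the statement is false, as the Landau levels show. It follows that the Landau Hamiltonian with a lattice of obstacles has no eigenvalues at any flux, rational or irrational. No periodicity or randomness of the fields is needed for the bound, and the obstacles may be arbitrarily small.
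\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:introduction}

In this paper, we study a charged particle that moves in the plane among a periodic array of impenetrable obstacles, subject to a magnetic field and an electric potential. In the absence of obstacles, a constant magnetic field produces the Landau levels, and the integrated density of states (IDS) jumps at each of them. We prove that the obstacles remove every jump of the IDS, for all bounded fields and at all energies. The resulting modulus of continuity depends on the fields only through their $L^\infty$ norms.

Let $\Gamma=\Z e_1+\Z e_2$ be a lattice in $\R^2$.

\begin{definition}\label{def:array}
A set $K\subset\R^2$ is a \emph{periodic array of obstacles}, with $m\ge1$ obstacles per cell, if
\begin{enumerate}[\rm(i)]
\item $K$ is the union of the sets $K_j+\gamma$ with $1\le j\le m$ and $\gamma\in\Gamma$,
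\item each $K_j$ is the closure of a bounded Jordan domain with $C^\infty$ boundary,
\item the sets $K_j+\gamma$ are pairwise disjoint.
\end{enumerate}
\end{definition}

Put $\Omega:=\R^2\setminus K$, and let $\Sigma_D$ be any union of components of $\p\Omega$. Let $A\in L^\infty_{\mathrm{loc}}(\overline\Omega;\R^2)$ and $V:\Omega\to\R$ satisfy
\begin{equation}\label{eq:assumption}
\|B\|_{L^\infty(\Omega)}\le M,\quad \|V\|_{L^\infty(\Omega)}\le M,\qquad B:=\curl A=\p_1A_2-\p_2A_1,
\end{equation}
where the curl is taken in distributions in $\Omega$. The circulations of $A$ around the obstacles are not restricted. Write $\nabla_A:=\nabla-\ii A$, and let $H_A$ be the self-adjoint operator in $L^2(\Omega)$ associated with the closed form $\int_\Omega|\nabla_Au|^2\,dx$ on
\[
\{u\in L^2(\Omega)\cap H^1_{\mathrm{loc}}(\overline\Omega):\ \nabla_Au\in L^2(\Omega),\ u=0\text{ on }\Sigma_D\}.
\]
On the rest of $\p\Omega$, this imposes the Neumann condition $\nu\cdot\nabla_Au=0$, where $\nu$ is the outer unit normal. We consider the operator
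\begin{equation}\label{eq:H}
H:=H_A+V.
\end{equation}
The number of states with energy in a bounded interval $I$ and position in a bounded Borel set $\Lambda\subset\R^2$ is
\[
n_H(I,\Lambda):=\tr\big(\one_\Lambda\one_I(H)\one_\Lambda\big).
\]
Our question is the following.
\begin{enumerate}[\textbf{(Q)}]
\item Does $n_H(I,\Lambda)/|\Lambda|$ tend to zero, for large squares $\Lambda$, as $I$ shrinks to a point? Equivalently, do the obstacles prevent a single energy from carrying a positive number of states per unit area?
\end{enumerate}

\para{Earlier works} For ergodic Schr\"odinger operators on $\Z^d$, the IDS is log-H\"older continuous \cite{CS83}; a short proof of its continuity is given in \cite{DS84}. The corresponding question in $\R^d$ is Problem 14 in \cite{Sim00}. It was answered for $d\le3$ by Bourgain and Klein \cite{BK13}, who proved a deterministic log-H\"older bound for $-\Delta+V$ with any bounded $V$. In the plane, their exponent is $1/4$.

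No such theorem holds in $\R^2$ with a magnetic field, and an electric potential does not always help. At rational flux, a generic periodic potential makes the spectrum of the Landau Hamiltonian absolutely continuous \cite{Klo10}. Potentials of one sign move eigenvalues off the Landau levels \cite{KR09}. On the other hand, there are smooth nonconstant periodic potentials for which a Landau level remains an eigenvalue of infinite multiplicity \cite{Dan26}. In a strong field, Landau levels also survive a lattice of point scatterers \cite{DMP97}. On some planar periodic graphs, a magnetic field even creates flat bands \cite{VMD98}. For random magnetic Hamiltonians, continuity of the IDS is known from Wegner estimates, which rely on the regularity of the underlying probability distribution; see \cite{CHK07,EH12}.

For a single obstacle in a constant field, clusters of eigenvalues accumulate at the Landau levels \cite{PR07}. Periodic arrays of obstacles, or antidot lattices, were studied for strong fields in \cite{Fra06,FM24}. For well-separated Neumann discs on a square lattice, \cite{FM24} shows that the bottom of the spectrum is described to leading order by Harper's operator. The approximation has a nonzero error, so it does not decide whether the original operator has eigenvalues.

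For operators with periodic coefficients, eigenvalues are usually excluded by the method of complex quasimomentum \cite{Tho73}; see the survey \cite{Kuc16}. It applies in the plane to periodic magnetic potentials \cite{BS98} and to simply connected periodic domains \cite{SW02,SS03}. Absolute continuity for periodic Schr\"odinger operators in perforated domains was announced in \cite{KT21}. These results use the Floquet decomposition, which is unavailable at irrational flux and for nonperiodic fields. We know of no earlier answer to \textbf{(Q)}, even for a constant field of irrational flux outside a lattice of discs.

Our proof uses several known techniques. Counting states by imposing linear conditions on a spectral subspace follows \cite{CS83,DS84,BK13}. Writing the magnetic Cauchy--Riemann operators in terms of a scalar potential goes back to \cite{AC79} and was used for periodic problems in \cite{BS98}. Holomorphic phases with critical points were introduced in \cite{Buk08}, and phases that are real on part of the boundary in \cite{IUY10,GT11}. Carleman weights that are harmonic outside an obstacle, with zero normal derivative on it, appear in \cite[Proposition 3.1]{GT11} and \cite[Section 3]{LLO26}. We use weights of this type. Those estimates are obtained by convexifying the weight, which would add a term of order $L^2$ on a square of side $L$. We replace convexification by an arithmetic choice of the large parameter.

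\para{Main result} The answer to \textbf{(Q)} is affirmative, in the following quantitative form.

\begin{theorem}[Log-H\"older continuity]\label{thm:main}
Let $K$ be a periodic array with $m\ge1$ obstacles per cell, and let $M\ge1$. There is a constant $C$, depending only on $K$ and $M$, with the following property. Let $H$ be any operator \eqref{eq:H} satisfying \eqref{eq:assumption}, let $|E|\le M$, and let $0<\eps\le1/2$. Then every square $\Lambda$ of side length at least $\log(1/\eps)$ satisfies
\begin{equation}\label{eq:main}
\frac{n_H([E-\eps,E+\eps],\Lambda)}{|\Lambda|}\le\frac{C}{(\log(1/\eps))^{\kappa}},\qquad \kappa:=\frac1{8m+17}.
\end{equation}
\end{theorem}

Let $F$ be a fundamental cell of $\Gamma$. A measurable family $(H_\sigma)$ of operators \eqref{eq:H}, indexed by a probability space, is called \emph{stationary} if $\Gamma$ acts on that space by measure-preserving maps and $H_{\gamma\sigma}$ is gauge equivalent to the translate of $H_\sigma$ by $\gamma$. Its density of states measure is $\mathcal N(I):=|F|^{-1}\mathbb E\,n_{H_\sigma}(I,F)$.

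\begin{corollary}[Stationary fields]\label{cor:stationary}
Let $(H_\sigma)$ be a stationary family satisfying \eqref{eq:assumption}. Then
\[
\mathcal N([E-\eps,E+\eps])\le C(\log(1/\eps))^{-\kappa}\quad\text{for }|E|\le M,\ 0<\eps\le1/2.
\]
Each fixed $E\in\R$ is almost surely not an eigenvalue of $H_\sigma$.
\end{corollary}

This covers quasiperiodic fields, Bernoulli potentials, random Aharonov--Bohm fluxes, and a random choice between the two boundary conditions.

\begin{corollary}[Periodic fields with arbitrary flux]\label{cor:periodic}
Let $B,V\in L^\infty(\R^2;\R)$ and $\Sigma_D$ be $\Gamma$-periodic, and let $A\in L^\infty_{\mathrm{loc}}(\R^2;\R^2)$ satisfy $\curl A=B$ in $\R^2$. Then $H$ has no eigenvalues, whatever the value of the flux $\int_FB\,dx$. If the flux belongs to $2\pi\mathbb Q$, the spectrum is purely absolutely continuous.
\end{corollary}

\begin{remark}\label{rem:scope}
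The assumption $m\ge1$ cannot be dropped, and by \cite{DMP97} the obstacles cannot be replaced by point scatterers. We do not claim that the exponent $\kappa$ is optimal. The periodicity of the obstacles, unlike that of the fields, is essential to our argument, in particular to Lemma \ref{lem:tau}. We do not know whether \eqref{eq:main} holds for nonperiodic arrays.
\end{remark}

\para{Outline of the proof} The obstacles allow us to solve $\Delta\beta=B$ with $\beta$ bounded and $\beta=0$ on $\p\Omega$. This has no analogue for a constant field in the whole plane. We then take the complex potential $\Phi=\varphi+\ii\psi$ of a uniform flow past the obstacles. The function $\psi$ is constant on each obstacle, and each obstacle carries two stagnation points.

For a function $u$ with compact support, we weight its two complex covariant derivatives by $e^{\beta-\tau\Phi}$ and $e^{-\beta-\tau\overline\Phi}$. They fit together to a one-form on the double of $\Omega$, with values in a flat line bundle. If the Carleman estimate with weight $\tau\varphi$ fails for $u$, this form is almost holomorphic. An integration by parts and stationary phase then show that a sum of its squared moduli at the stagnation points, with coefficients $e^{2\ii\tau\psi}$, is small. We choose $\tau$ so that all these coefficients are close to one. The form must then almost vanish at every stagnation point, and it can be divided by $d\Phi$. The quotient is an almost parallel section, and such sections have small density per unit area. Hence the Carleman estimate holds on a subspace whose codimension is a small fraction of the area.

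We apply this estimate in four sectors, with weights that together confine the states to a large square. After imposing linear conditions whose number is again a small fraction of the area, every state with energy in a sufficiently short interval is exponentially small in the square. This bounds $n_H$.

\para{Organization of the article} Section \ref{sec:prel} constructs the gauge, the phases and the double, and records the elementary estimates that we need. The Carleman estimate is the subject of Section \ref{sec:Carleman}. Theorem \ref{thm:main} is proved in Section \ref{sec:dos}, and the two corollaries in Section \ref{sec:eigenvalues}.

\section{Preliminaries}\label{sec:prel}

The letters $C$ and $c$ denote positive constants that depend only on $K$ and $M$. A norm without a subscript is an $L^2$ norm, and $\D(x,r)$ is an open disc. We identify $\R^2$ with $\C$ by $z=x_1+\ii x_2$, and write $\p=\frac12(\p_1-\ii\p_2)$ and $\db=\frac12(\p_1+\ii\p_2)$.

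\begin{lemma}\label{lem:beta}
There is a real function $\beta$ such that $\Delta\beta=B$ in $\Omega$, $\beta=0$ on $\p\Omega$, and $\|\beta\|_{W^{2,4}(\Omega\cap\D(x,1))}\le C$ for all $x\in\R^2$. In particular, $\beta$ and $\nabla\beta$ are bounded by $C$.
\end{lemma}

\begin{proof}
The compact surface $\overline\Omega/\Gamma$ has nonempty boundary. Hence there is a smooth periodic $w\ge0$ with $-\Delta w=1$ in $\Omega$ and $w=0$ on $\p\Omega$. Let $\beta_n\in H^1_0(\Omega\cap\D(0,n))$ solve $\Delta\beta_n=B$. The weak maximum principle gives $|\beta_n|\le Mw$. The local $W^{2,4}$ estimates up to $\p\Omega$ are uniform by periodicity, so a subsequence converges locally to the required function.
\end{proof}

Put $\nabla^\perp\beta:=(-\p_2\beta,\p_1\beta)$. The field $A-\nabla^\perp\beta$ is curl free and locally bounded. Near each point of $\overline\Omega$ it equals $\nabla\lambda$ for a real Lipschitz function $\lambda$, which is unique up to a constant. We regard functions on $\overline\Omega$ as sections of the flat unitary line bundle $\mathcal L_0$ whose local parallel frames are $e^{\ii\lambda}$. All derivatives and Sobolev norms of sections are computed in these frames. There $\nabla_A=\nabla-\ii\nabla^\perp\beta$, and
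\[
H_A=-\Delta+2\ii\nabla^\perp\beta\cdot\nabla+|\nabla\beta|^2.
\]
Since $\nu\cdot\nabla^\perp\beta=0$ on $\p\Omega$, the boundary conditions become the ordinary Dirichlet and Neumann conditions. By elliptic regularity, every $u\in\Dom H_A$ is locally in $H^2$ up to the boundary, and
\begin{equation}\label{eq:sup}
\sup_{\Omega\cap\D(x,1)}|u|\le C\big(\|u\|_{L^2(\Omega\cap\D(x,2))}+\|H_Au\|_{L^2(\Omega\cap\D(x,2))}\big).
\end{equation}

Let $\nabla_1,\nabla_2$ be the components of $\nabla_A$, and set $D:=\frac12(\nabla_1-\ii\nabla_2)$ and $\Db:=\frac12(\nabla_1+\ii\nabla_2)$. In the parallel frames,
\begin{equation}\label{eq:D}
\begin{aligned}
&D=e^{\beta}\p e^{-\beta},&&\Db=e^{-\beta}\db e^{\beta},\\
&4D\Db=-H_A+B,\qquad&&4\Db D=-H_A-B.
\end{aligned}
\end{equation}
We also have $|\nabla_Au|^2=2|Du|^2+2|\Db u|^2$. For a real vector $T$, viewed as a complex number, $T\cdot\nabla_A=TD+\overline T\,\Db$.

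The next lemma describes the classical potential flow past the obstacles.

\begin{lemma}\label{lem:phases}
There are functions $\Phi_k=\varphi_k+\ii\psi_k\in C^\infty(\overline\Omega)$, $k=1,2$, holomorphic in $\Omega$, with the following properties.
\begin{enumerate}[\rm(i)]
\item The functions $\varphi_k(x)-\mathbf a_k\cdot x$ are periodic, for two linearly independent vectors $\mathbf a_1,\mathbf a_2$. Moreover, $\p_\nu\varphi_k=0$ on $\p\Omega$.
\item The function $\psi_k$ is constant on each component of $\p\Omega$, vanishes on $\p K_1$, and satisfies $\psi_k(x+e_l)=\psi_k(x)+\delta_{kl}$.
\item The periodic function $\Phi_k'$ has two simple zeros on each component of $\p\Omega$ and no other zeros in $\overline\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathbf a\in\R^2$. The integral of $\mathbf a\cdot\nu$ over each boundary curve is zero. The Neumann problem on $\overline\Omega/\Gamma$ therefore gives a harmonic $\varphi$ such that $\p_\nu\varphi=0$ and $\varphi-\mathbf a\cdot x$ is periodic. The boundary curves generate the first homology of $\Omega$, and $\varphi$ has no flux through them. Thus $\varphi$ has a single-valued harmonic conjugate $\psi$. By the Cauchy--Riemann equations, $\psi$ is constant on each boundary curve, and $\p_\nu\psi$ has integral zero over it. We normalize $\psi=0$ on $\p K_1$.

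Since $\nabla\psi$ is periodic, the increments $\psi(x+e_l)-\psi(x)$, $l=1,2$, are constants, and they depend linearly on $\mathbf a$. If both vanish, Green's formula on $\overline\Omega/\Gamma$ shows that $\psi$ is constant, and then $\mathbf a=0$. The map from $\mathbf a$ to the pair of increments is therefore invertible. This gives (i) and (ii).

The form $d\Phi_k$ is real along the boundary. By reflection, it extends to a nonzero holomorphic one-form on the double of $\overline\Omega/\Gamma$. The double has genus $m+1$, so the extension has $2m$ zeros, counted with multiplicity. In particular, $\varphi_k$ is not constant on any of the $m$ boundary curves. Its maximum and minimum on each curve are zeros of $d\Phi_k$, and these account for all $2m$ zeros.
\end{proof}

Let $X$ be the double of $\Omega$. It is obtained by gluing $\overline\Omega$ to a second copy $\overline{\Omega^*}$ along $\p\Omega$. The holomorphic coordinate is $z$ on $\Omega$ and $\overline z$ on $\Omega^*$. Near a point of $\p\Omega$, let $\zeta\mapsto z(\zeta)$ map an upper half-disc conformally onto a one-sided neighborhood, with the diameter going to $\p\Omega$. This map is smooth up to the diameter, with nonzero derivative. A chart of $X$ is obtained by sending $\overline\zeta$ to the copy of $z(\zeta)$ in $\Omega^*$. The lattice acts on $X$ with compact quotient, and we fix a smooth invariant conformal metric on $X$.

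We now prove a Poincar\'e inequality that holds for every connection after one linear condition is imposed.

\begin{lemma}\label{lem:poincare}
Let $U$ be an open set of finite area in a Riemannian surface. Suppose that $\|w-w_U\|\le P\|\nabla w\|$ for all $w\in H^1(U)$, where $w_U$ is the mean of $w$. Consider a Hermitian line bundle over $U$ with a locally bounded unitary connection $\nabla$. Then the space of sections $s$ with $s,\nabla s\in L^2(U)$ has a subspace of codimension at most one on which $\|s\|\le3P\|\nabla s\|$.
\end{lemma}

\begin{proof}
Consider the self-adjoint operator associated with the form $\|\nabla s\|^2$. It suffices to show that its spectral subspace for $[0,(3P)^{-2})$ has dimension at most one. Suppose that it contains orthonormal sections $s_1,s_2$. Let $(a_1,a_2)$ be uniformly distributed on the unit sphere of $\C^2$. Then $|a_1|^2$ is uniformly distributed on $[0,1]$, so the mean of $|a_1s_1(x)+a_2s_2(x)|$ equals $\frac23(|s_1(x)|^2+|s_2(x)|^2)^{1/2}$. Integrating in $x$ and using the Cauchy--Schwarz inequality, we find $s$ in the span of $s_1,s_2$ with $\|s\|=1$ and $\int_U|s|\le\frac23(2|U|)^{1/2}$. For $w:=|s|$, this gives $\|w-w_U\|^2\ge1/9$. The diamagnetic inequality $|\nabla w|\le|\nabla s|$ \cite[Theorem 7.21]{LL01} yields $1/9\le P^2\|\nabla s\|^2<1/9$, a contradiction.
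\end{proof}

\begin{lemma}\label{lem:blocks}
Let $\mathcal L$ be a flat unitary line bundle over $X$, let $R\ge1$ be an integer, and let $L\ge1$. The space of $H^1$ sections of $\mathcal L$ supported over $\D(0,L)$ has a subspace of codimension at most $C(1+L^2/R^2)$ on which
\[
\|s\|\le CR\|\db s\|.
\]
The constants do not depend on $\mathcal L$.
\end{lemma}

\begin{proof}
Fix a bounded connected smooth open set $U_0\subset X$ whose translates cover $X$, and which meets $U_0+e_1$ and $U_0+e_2$. Let $U$ be the union of the sets $U_0+je_1+ke_2$ with $0\le j,k<R$. The means of a function $w$ over two neighboring translates differ by at most $C$ times the $L^2$ norm of $\nabla w$ on their union. Combining the Poincar\'e inequalities on $U_0$ and on the grid $\{0,\dots,R-1\}^2$, we see that $U$ satisfies the hypothesis of Lemma \ref{lem:poincare} with $P=CR$.

The translates of $U$ by $R\Gamma$ cover $X$ with multiplicity at most $C$, and at most $C(1+L^2/R^2)$ of them meet the part of $X$ over $\D(0,L)$. We impose one linear condition on each of these and sum. This gives $\|s\|\le CR\|\nabla s\|$. Since the connection is flat and $s$ has compact support, Stokes' theorem gives $\|\nabla s\|^2=2\|\db s\|^2$.
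\end{proof}

Finally, we need stationary phase estimates for amplitudes of low regularity.

\begin{lemma}\label{lem:oscillatory}
For a function $a$ supported in a fixed disc of $\C$, let
\[
J_k(a):=\int_\C e^{-2\ii\tau\im\zeta^k}a(\zeta)\,d^2\zeta,\qquad k=1,2,
\]
where $d^2\zeta$ is Lebesgue measure. For $\tau\ge1$,
\begin{align}
|J_1(a)|+\Big|J_2(a)-\frac{\pi}{2\tau}a(0)\Big|&\le C\tau^{-3/2}\|a\|_{H^2},\label{eq:osc_smooth}\\
|J_1(a)|+|J_2(a)|&\le C\tau^{-3/4}\|a\|_{W^{1,4/3}}.\label{eq:osc_rough}
\end{align}
\end{lemma}

\begin{proof}
The bounds for $J_1$ follow from one or two integrations by parts. For $J_2$, Fourier inversion gives
\[
J_2(a)=\frac{\pi}{2\tau}\,\frac1{(2\pi)^2}\int_{\R^2}e^{\ii y_1y_2/(4\tau)}\,\widehat a(y)\,dy.
\]
By the Cauchy--Schwarz inequality, $\int\min\{2,|y|^2/\tau\}|\widehat a(y)|\,dy\le C\tau^{-1/2}\|a\|_{H^2}$. This proves \eqref{eq:osc_smooth}.

For \eqref{eq:osc_rough}, split $J_2(a)$ by a smooth cutoff at $|\zeta|\sim\tau^{-1/2}$. The inner part is at most $C\tau^{-3/4}\|a\|_{L^4}$. After one integration by parts, the outer part is at most
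\[
\frac C\tau\int_{|\zeta|>\tau^{-1/2}}\Big(\frac{|\nabla a|}{|\zeta|}+\frac{|a|}{|\zeta|^2}\Big)\,d^2\zeta\le C\tau^{-3/4}\big(\|\nabla a\|_{L^{4/3}}+\|a\|_{L^4}\big).
\]
The embedding $W^{1,4/3}\subset L^4$ completes the proof.
\end{proof}

\section{Carleman estimate}\label{sec:Carleman}

Throughout this section, $\Phi=\varphi+\ii\psi$ is one of the four functions $\pm\Phi_1,\pm\Phi_2$. Given $0<\eta\le1$, we call $\tau\ge1$ \emph{$\eta$-resonant} if
\begin{equation}\label{eq:resonant}
\dist(2\tau\psi_k(x),2\pi\Z)\le\eta\quad\text{for all }x\in\p\Omega\text{ and }k=1,2.
\end{equation}
Let $\mathcal D_L$ be the space of all $u\in\Dom H_A$ that vanish outside $\D(0,L)$.

\begin{proposition}\label{prop:Carleman}
There are $\delta_0,C>0$, depending only on $K$ and $M$, with the following property. Let $\tau$ be $\eta$-resonant, and suppose that
\[
\delta:=\eta+\tau^{-1/6}\le\delta_0.
\]
For every $L\ge1$, the space $\mathcal D_L$ has a subspace of codimension at most $C(1+\delta L^2)$ on which
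\begin{equation}\label{eq:Carleman}
\|e^{-\tau\varphi}u\|\le C\tau^{-1/6}\|e^{-\tau\varphi}H_Au\|.
\end{equation}
\end{proposition}

We prepare the proof with three lemmas, in which $\tau$ is assumed to be large. For $u\in\mathcal D_L$, put
\[
g:=e^{-\tau\varphi}u,\qquad Y:=e^{-\tau\Phi}Du,\qquad Z:=e^{-\tau\overline\Phi}\,\Db u,
\]
and
\[
N:=(\|Y\|^2+\|Z\|^2)^{1/2},\qquad G:=\|e^{-\tau\varphi}H_Au\|+\|g\|.
\]

Let $\omega$ be the holomorphic one-form on $X$ that equals $d\Phi$ on $\Omega$ and $d\overline\Phi$ on $\Omega^*$. Its zeros are simple and form a periodic set $\mathcal Z\subset\p\Omega$. Fix a $\Gamma$-invariant cover of $X$, with finitely many orbits, by small coordinate discs $U_\alpha=\{|\zeta|<2r_\alpha\}$ of two kinds. Each $p\in\mathcal Z$ is the center of one disc $U_p$, in which $\omega=d(\zeta^2)$. In all other discs, $\omega=d\zeta$. We arrange that the discs $U_\alpha':=\{|\zeta|<r_\alpha\}$ still cover $X$, and take an invariant smooth partition of unity with $\rho_\alpha\in C_c^\infty(U_\alpha')$. Then $\rho_p=1$ near $p$.

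On each component of $\p\Omega$, define the constant
\[
\varkappa:=\begin{cases}-e^{-2\ii\tau\psi}&\text{if the component lies in }\Sigma_D,\\ e^{-2\ii\tau\psi}&\text{otherwise.}\end{cases}
\]
Let $\mathcal L$ be the bundle over $X$ obtained by gluing two copies of $\mathcal L_0$ by these constants. Its continuous sections are the pairs $(s_1,s_2)$ with $s_1=\varkappa s_2$ on $\p\Omega$. Since $\varkappa$ is locally constant and $|\varkappa|=1$, the bundle $\mathcal L$ is flat and unitary. Define an $\mathcal L$-valued $(1,0)$-form on $X$ by
\begin{equation}\label{eq:Xi}
\Xi:=e^{\beta}Y\,dz\quad\text{on }\Omega,\qquad \Xi:=e^{-\beta}Z\,d\overline z\quad\text{on }\Omega^*.
\end{equation}
In a parallel unit frame over $U_\alpha$, we write $\Xi=\xi_\alpha\,d\zeta$.

\begin{lemma}\label{lem:gluing}
The form $\Xi$ belongs to $H^1$ across $\p\Omega$, and
\[
cN\le\|\Xi\|\le CN,\qquad\|\db\Xi\|\le CG.
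\]
There are decompositions $\xi_\alpha=\xi_\alpha^0+\xi_\alpha^1$, linear in $u$, such that $\xi^0_\alpha$ is holomorphic in $U_\alpha$ and
\begin{equation}\label{eq:decomposition}
\sum_\alpha\|\xi_\alpha^1\|_{H^1(U_\alpha)}^2\le CG^2,\qquad \sum_\alpha\|\xi_\alpha^0\|_{C^2(U'_\alpha)}^2\le C(N+G)^2.
\end{equation}
Both terms vanish if $\Xi=0$ in $U_\alpha$.
\end{lemma}

\begin{proof}
The form is locally in $H^1$ on each sheet up to the boundary, because $u$ is locally in $H^2$ and $\beta$ in $W^{2,4}$. Let $T$ be a unit tangent of $\p\Omega$. The Dirichlet condition implies $TDu+\overline T\,\Db u=0$. Since $\nu=\pm\ii T$, the Neumann condition reads $TDu-\overline T\,\Db u=0$. In both cases,
\[
TY=\varkappa\,\overline TZ\quad\text{on }\p\Omega.
\]
Consider a boundary chart as in Section \ref{sec:prel}. The coefficient of $\Xi$ is $e^\beta Yz'(\zeta)$ in the upper half-disc and $\varkappa e^{-\beta}Z\,\overline{z'(\overline\zeta)}$ in the lower one. On the diameter, $\beta=0$ and $z'$ is a real multiple of $T$. The two traces agree, and so $\Xi\in H^1$.

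The bounds for $\|\Xi\|$ hold because $\beta$ is bounded. By \eqref{eq:D},
\begin{align*}
4\db(e^\beta Y)&=-e^{\beta-\tau\Phi}(H_A+B)u,\\
4\p(e^{-\beta}Z)&=-e^{-\beta-\tau\overline\Phi}(H_A-B)u.
\end{align*}
The Cauchy--Riemann operator on $\Omega^*$ is $\p$, so $\|\db\Xi\|\le CG$.

Let $\xi^1_\alpha$ be the Cauchy transform of $\one_{U_\alpha}\db\xi_\alpha$. The Cauchy transform is bounded from $L^2(U_\alpha)$ to $H^1(U_\alpha)$, which gives the first bound in \eqref{eq:decomposition}. The difference $\xi_\alpha^0:=\xi_\alpha-\xi_\alpha^1$ is holomorphic, and the Cauchy estimates give the second.
\end{proof}

\begin{lemma}\label{lem:size}
One has
\begin{equation}\label{eq:size}
\tau\||\Phi'|g\|\le CN,\qquad \|g\|\le C\tau^{-2/3}(N+G).
\end{equation}
\end{lemma}

\begin{proof}
We have $e^{-\tau\varphi}\nabla_Au=\nabla_Ag+\tau g\nabla\varphi$. The cross term in the squared norm is $\tau\int_\Omega\nabla\varphi\cdot\nabla|g|^2\,dx$. It vanishes because $\Delta\varphi=0$ and $\p_\nu\varphi=0$. Thus
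\begin{equation}\label{eq:energy}
\|\nabla_Ag\|^2+\tau^2\||\Phi'|g\|^2=\|e^{-\tau\varphi}\nabla_Au\|^2=2N^2,
\end{equation}
which gives the first bound.

Let $d(x):=\dist(x,\mathcal Z)$. The zeros of $\Phi'$ are simple, so $|\Phi'|\ge cd$. Near a point of $\mathcal Z$, the domain $\Omega$ is a half-disc in the coordinate $\zeta$. For a function $w$ on this half-disc and small $\varrho$, a rescaled Poincar\'e inequality gives
\[
\|w\|^2_{L^2(|\zeta|<\varrho)}\le C\varrho^2\|\nabla w\|^2_{L^2(|\zeta|<2\varrho)}+C\|w\|^2_{L^2(\varrho<|\zeta|<2\varrho)}.
\]
Take $\varrho=\tau^{-1/2}$ and $w=|g|$. Outside the half-discs $\{|\zeta|<\varrho\}$, we have $\tau\le C\tau^2|\Phi'|^2$. The diamagnetic inequality and \eqref{eq:energy} now give
\begin{equation}\label{eq:uncertainty}
\tau^{1/2}\|e^{-\tau\varphi}u\|\le C\|e^{-\tau\varphi}\nabla_Au\|.
\end{equation}
This argument applies to every compactly supported $u$ in the form domain.

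Set $r:=\tau^{-1/3}$. The first bound in \eqref{eq:size} gives
\[
\|g\|_{L^2(d>r)}\le CN/(\tau r)=C\tau^{-2/3}N.
\]
By \eqref{eq:decomposition} and the embedding $H^1\subset L^4$, we have $\sum_{p\in\mathcal Z}\|\xi_p\|^2_{L^4(U_p')}\le C(N+G)^2$. H\"older's inequality therefore gives
\[
\|e^{-\tau\varphi}\nabla_Au\|_{L^2(d<2r)}\le Cr^{1/2}(N+G).
\]
Let $0\le\chi\le1$ be Lipschitz, with $\chi=1$ for $d\le r$, $\chi=0$ for $d\ge2r$, and $|\nabla\chi|\le1/r$. Applying \eqref{eq:uncertainty} to $\chi u$, we obtain
\[
\|g\|_{L^2(d<r)}\le C\tau^{-1/2}\big(r^{1/2}(N+G)+r^{-1}\tau^{-2/3}N\big)\le C\tau^{-2/3}(N+G).
\]
Adding the bounds on $\{d>r\}$ and $\{d<r\}$ proves the lemma.
\end{proof}

The resonance condition enters only in the next lemma.

\begin{lemma}\label{lem:vanishing}
If $\tau$ is $\eta$-resonant and $G\le\tau^{-1/2}N$, then
\begin{equation}\label{eq:vanishing}
\sum_{p\in\mathcal Z}|\xi_p^0(0)|^2\le C\delta N^2.
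\end{equation}
\end{lemma}

\begin{proof}
Fix a periodic family of smooth cutoff functions with disjoint supports, one for each obstacle, each equal to one near that obstacle. We may assume that the discs $U_p$ lie over the set where these cutoffs equal one. By \eqref{eq:resonant}, a linear combination $b$ of the cutoffs, with real coefficients of modulus at most $\eta$, satisfies
\[
\vartheta:=2\tau\psi+b\in2\pi\Z\quad\text{on }\p\Omega.
\]
We have $\|b\|_{C^2}\le C\eta$ and $|\Phi'|\ge c$ on $\supp\nabla b$. Put $\mu:=e^{-2\tau\varphi+\ii\vartheta}=e^{-2\tau\overline\Phi+\ii b}$. Then $\mu$ is real on $\p\Omega$, and $\p\mu=\ii\mu\,\p b$. We estimate the integral
\[
\mathcal I:=\int_\Omega\big(\mu|\Db u|^2+\overline\mu|Du|^2\big)\,dx=\int_\Omega\big(e^{\ii\vartheta}|Z|^2+e^{-\ii\vartheta}|Y|^2\big)\,dx
\]
in two ways.

First, the product rule gives
\begin{align*}
\mu|\Db u|^2&=\p\big(\mu\,\overline u\,\Db u\big)-\mu\,\overline u\,D\Db u-\ii\mu(\p b)\,\overline u\,\Db u,\\
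\overline\mu|Du|^2&=\db\big(\overline\mu\,\overline u\,Du\big)-\overline\mu\,\overline u\,\Db Du+\ii\overline\mu(\db b)\,\overline u\,Du.
\end{align*}
Since $\mu=\overline\mu$ on $\p\Omega$, the two divergence terms contribute
\[
\frac12\int_{\p\Omega}\mu\,\overline u\,(\overline\nu\,\Db u+\nu Du)\,dS=\frac12\int_{\p\Omega}\mu\,\overline u\;\nu\cdot\nabla_Au\,dS=0,
\]
under either boundary condition. Using \eqref{eq:D}, \eqref{eq:size} and $G\le\tau^{-1/2}N$, we obtain
\begin{equation}\label{eq:I_upper}
|\mathcal I|\le C\|g\|G+C\eta N\|g\|_{L^2(\supp\nabla b)}\le C\big(\tau^{-7/6}+\eta\tau^{-1}\big)N^2=\frac{C\delta N^2}{\tau}.
\end{equation}

Second, we write $\mathcal I$ as an integral over $X$. Let $\widetilde\beta$ be equal to $\beta$ on $\Omega$ and to $-\beta$ on $\Omega^*$. Since $\beta=0$ on $\p\Omega$, this odd extension is uniformly bounded in $W^{2,4}(U_\alpha)$. Let $\Theta$ be equal to $e^{-\ii\vartheta}$ on $\Omega$ and to $e^{\ii\vartheta}$ on $\Omega^*$. The density $|\xi_\alpha|^2d^2\zeta$ does not depend on the chart, and \eqref{eq:Xi} gives
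\[
\mathcal I=\sum_\alpha\int_{U_\alpha'}\rho_\alpha\,\Theta\,e^{-2\widetilde\beta}\,|\xi_\alpha|^2\,d^2\zeta.
\]
The function $\Theta$ equals one on $\p\Omega$ and satisfies $d\Theta=-\ii\Theta(2\tau\im\omega\pm db)$ on the two sheets. The form $db$ vanishes near $\p\Omega$, so $\Theta$ is smooth on $X$. In $U_p$, it follows that
\[
\Theta=e^{-2\ii\tau\im\zeta^2}
\]
exactly, with no constant phase factor. In each of the other discs, $\Theta$ is the product of $e^{-2\ii\tau\im\zeta}$ and a function whose $C^2$ norm is at most $C$. Consequently,
\[
\mathcal I=\sum_{p\in\mathcal Z}J_2(w_p|\xi_p|^2)+\sum_{\alpha\notin\mathcal Z}J_1(w_\alpha|\xi_\alpha|^2),
\]
where $w_\alpha$ has compact support in $U_\alpha'$, $\|w_\alpha\|_{W^{2,4}}\le C$, and $w_p(0)=1$.

Split $w_\alpha|\xi_\alpha|^2=a_\alpha^0+a_\alpha^1$, where
\[
a^0_\alpha:=w_\alpha|\xi^0_\alpha|^2,\qquad a^1_\alpha:=w_\alpha\big(2\re(\xi^0_\alpha\overline{\xi^1_\alpha})+|\xi^1_\alpha|^2\big).
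\]
The product of two $H^1$ functions on a disc belongs to $W^{1,4/3}$. Hence \eqref{eq:decomposition} and the Cauchy--Schwarz inequality give
\[
\sum_\alpha\|a^0_\alpha\|_{H^2}\le CN^2,\qquad \sum_\alpha\|a^1_\alpha\|_{W^{1,4/3}}\le CG(N+G)\le C\tau^{-1/2}N^2.
\]
We apply \eqref{eq:osc_smooth} to $a_\alpha^0$ and \eqref{eq:osc_rough} to $a_\alpha^1$. This yields
\[
\Big|\mathcal I-\frac\pi{2\tau}\sum_{p\in\mathcal Z}|\xi^0_p(0)|^2\Big|\le C\tau^{-5/4}N^2.
\]
Since $\tau^{-1/4}\le\delta$, comparison with \eqref{eq:I_upper} proves \eqref{eq:vanishing}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:Carleman}]
For every $u\in\mathcal D_L$, define
\[
\widetilde\Xi:=\Xi-\sum_{p\in\mathcal Z}\rho_p\big(\xi^1_p+\xi^0_p(0)\big)\,d\zeta,\qquad s:=\widetilde\Xi/\omega.
\]
In the fixed neighborhood of $p$ where $\rho_p=1$, we have $s=(\xi_p^0(\zeta)-\xi_p^0(0))/(2\zeta)$, which is holomorphic. Outside these neighborhoods, $|\omega|\ge c$. Thus $s$ is an $H^1$ section of $\mathcal L$ supported over $\D(0,L+C)$, and it depends linearly on $u$. Since $\omega$ is holomorphic and bounded,
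\begin{equation}\label{eq:s}
\|\db s\|\le C\|\db\widetilde\Xi\|,\qquad\|s\|\ge c\|\widetilde\Xi\|.
\end{equation}

Let $R\ge1$ be an integer to be chosen. By Lemma \ref{lem:blocks}, there is a subspace $\mathcal V\subset\mathcal D_L$ of codimension at most $C(1+L^2/R^2)$ on which $\|s\|\le CR\|\db s\|$.

Suppose that $u\in\mathcal V$ is nonzero and satisfies $G\le\tau^{-1/2}N$. Then $N>0$ by \eqref{eq:size}. Lemmas \ref{lem:gluing} and \ref{lem:vanishing} give $\|\widetilde\Xi-\Xi\|_{H^1}\le C\delta^{1/2}N$. If $\delta_0$ is small, it follows from \eqref{eq:s} that $\|s\|\ge cN$ and $\|\db s\|\le C\delta^{1/2}N$. Hence $1\le C_*R\delta^{1/2}$, with $C_*$ depending only on $K$ and $M$. We now choose
\[
R:=\big\lfloor(2C_*)^{-1}\delta^{-1/2}\big\rfloor,
\]
which is at least one when $\delta_0$ is small. This gives a contradiction, and the codimension of $\mathcal V$ is at most $C(1+\delta L^2)$.

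We have shown that $N\le\tau^{1/2}G$ for all $u\in\mathcal V$. By \eqref{eq:size},
\[
\|g\|\le C\tau^{-1/6}G=C\tau^{-1/6}\big(\|e^{-\tau\varphi}H_Au\|+\|g\|\big).
\]
Since $\tau^{-1/6}\le\delta_0$, the last term can be absorbed. This proves \eqref{eq:Carleman}.
\end{proof}

\section{Continuity of the density of states}\label{sec:dos}

We first bound the number of states at one length scale.

\begin{theorem}\label{thm:one_scale}
There are $Q_0,C_0,C\ge1$, depending only on $K$ and $M$, with the following property. For every integer $Q\ge Q_0$, there is a number $\tau\in[\pi Q^6,\pi Q^{2m+4}]$ such that, with $L:=\tau^3Q$,
\[
n_H([E-\eps,E+\eps],\Lambda)\le CL^2/Q
\]
for every square $\Lambda$ of side $L$, all $|E|\le M$, and all $0<\eps\le e^{-(C_0+1)\tau L}$.
\end{theorem}

\subsection{Choice of the parameter and of the weight}

\begin{lemma}\label{lem:tau}
For every integer $Q\ge7$, there is a $(2\pi/Q)$-resonant number $\tau\in[\pi Q^6,\pi Q^{2m+4}]$. For this choice, $\delta\le8/Q$.
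\end{lemma}

\begin{proof}
By Lemma \ref{lem:phases}(ii), every value of $\psi_1$ or $\psi_2$ on $\p\Omega$ is congruent modulo $\Z$ to zero or to one of the $2m-2$ numbers $\psi_k|_{\p K_j}$, $k=1,2$, $2\le j\le m$. Dirichlet's theorem on simultaneous approximation gives an integer $1\le n\le Q^{2m-2}$ such that $nQ^6\psi_k|_{\p K_j}$ is within $1/Q$ of an integer for all these $j$ and $k$. Take $\tau:=\pi nQ^6$.
\end{proof}

Fix such a $\tau$, and let $L=\tau^3Q$. A translation by a lattice vector preserves $\Omega$ and the class of operators under consideration. We may therefore assume that the center of $\Lambda$ lies in $\D(0,C)$. Let $\Lambda^+$ be the set of points of $\Omega$ within distance $2$ of $\Lambda$, and define
\[
\Psi:=\max\{|\varphi_1|,|\varphi_2|\}.
\]
By Lemma \ref{lem:phases}(i), we have $|\nabla\Psi|\le C$ and $c|x|-C\le\Psi(x)\le C|x|+C$. Choose $C_0\ge1$ so that $\Psi\le C_0L$ on $\Lambda^+$, and put $L':=(C_0+2)L$.

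Let $P:=\one_{[E-\eps,E+\eps]}(H)$. For $u\in\Ran P$, we write in this section
\[
g:=e^{-\tau\Psi}u,\qquad W:=\|g\|+\eps\|u\|.
\]

\begin{lemma}\label{lem:agmon}
Every $u\in\Ran P$ satisfies
\[
\|e^{-\tau\Psi}H_Au\|\le CW,\qquad\|\nabla_Ag\|+\|e^{-\tau\Psi}\nabla_Au\|\le C\tau W.
\]
\end{lemma}

\begin{proof}
The first bound follows from $H_Au=(H-E)u+(E-V)u$, since $\|(H-E)u\|\le\eps\|u\|$ and $\Psi\ge0$. The function $e^{-2\tau\Psi}u$ belongs to the form domain, and testing $H_Au$ against it gives the Agmon identity
\[
\|\nabla_Ag\|^2=\re\langle e^{-\tau\Psi}H_Au,g\rangle+\tau^2\||\nabla\Psi|g\|^2.
\]
The right-hand side is at most $C\tau^2W^2$. Finally, $e^{-\tau\Psi}\nabla_Au=\nabla_Ag+\tau g\nabla\Psi$.
\end{proof}

\subsection{The dimension count}

The weight $\Psi$ agrees with one of $\pm\varphi_1,\pm\varphi_2$ in each of four sectors. We treat separately a neighborhood of the edges between the sectors,
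\[
S:=\big\{x\in\Omega:\ \big||\varphi_1(x)|-|\varphi_2(x)|\big|\le\tau,\ \Psi(x)\le L'\big\}.
\]

\begin{lemma}\label{lem:edges}
There is a subspace of $\Ran P$ of codimension at most $CL^2/Q$ on which $\|g\|_{L^2(S)}\le W/4$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:phases}(i), the set $S$ lies within distance $C\tau$ of two line segments of length $CL$. For small $r$, cover $S$ by at most $C\tau L/r^2$ open subsets of $\Omega$, with bounded overlap and with Poincar\'e constants at most $Cr$. One may use squares of side $r$ in the interior and in the boundary charts. Apply Lemma \ref{lem:poincare} to $g$ and the connection $\nabla_A$ on each of these sets. On a subspace of codimension at most $C\tau L/r^2$, we obtain
\[
\|g\|_{L^2(S)}\le Cr\|\nabla_Ag\|\le Cr\tau W,
\]
by Lemma \ref{lem:agmon}. Take $r=c/\tau$ with $c$ small. The codimension is then at most $C\tau^3L=CL^2/Q$.
\end{proof}

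\begin{lemma}\label{lem:sectors}
If $Q_0$ is large, there is a subspace of $\Ran P$ of codimension at most $CL^2/Q$ on which $\|g\|_{L^2(S')}\le W/4$, where
\[
S':=\{x\in\Omega\setminus S:\ \Psi(x)\le L'-\tau\}.
\]
\end{lemma}

\begin{proof}
Let $\theta:\R\to[0,1]$ be smooth, with $\theta(t)=0$ for $t\le0$ and $\theta(t)=1$ for $t\ge1$. If $\varphi=\pm\varphi_1$, put $\widehat\varphi:=\varphi_2$. If $\varphi=\pm\varphi_2$, put $\widehat\varphi:=\varphi_1$. For each of these four choices, define
\[
\chi_\varphi:=\theta\Big(\frac{\varphi-\widehat\varphi}\tau\Big)\,\theta\Big(\frac{\varphi+\widehat\varphi}\tau\Big)\,\theta\Big(\frac{L'-\varphi}\tau\Big).
\]
On the support of $\chi_\varphi$, we have $\Psi=\varphi\le L'$. At each point of $S'$, one of the four functions equals one. Moreover, $|\nabla\chi_\varphi|+|\Delta\chi_\varphi|\le C/\tau$. Since $\p_\nu\varphi_1=\p_\nu\varphi_2=0$, we also have $\p_\nu\chi_\varphi=0$. Hence $\chi_\varphi u\in\mathcal D_{CL}$ for $u\in\Ran P$, and
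\[
H_A(\chi_\varphi u)=\chi_\varphi H_Au-2\nabla\chi_\varphi\cdot\nabla_Au-(\Delta\chi_\varphi)u.
\]
Lemma \ref{lem:agmon} gives $\|e^{-\tau\varphi}H_A(\chi_\varphi u)\|\le CW$.

For large $Q_0$, Lemma \ref{lem:tau} allows us to apply Proposition \ref{prop:Carleman} to $\chi_\varphi u$. On a subspace of $\Ran P$ of codimension at most $C(1+\delta L^2)\le CL^2/Q$, we get
\[
\|\chi_\varphi g\|\le C\tau^{-1/6}W\le CW/Q.
\]
Intersect the four subspaces and increase $Q_0$ if necessary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:one_scale}]
Let $\mathcal F$ be the intersection of the subspaces in Lemmas \ref{lem:edges} and \ref{lem:sectors}. Outside $S\cup S'$, we have $\Psi\ge L'-\tau\ge(C_0+1)L$. Therefore every $u\in\mathcal F$ satisfies
\[
\|g\|\le\tfrac12\big(\|g\|+\eps\|u\|\big)+e^{-(C_0+1)\tau L}\|u\|.
\]
The assumption on $\eps$ gives $\|g\|\le3e^{-(C_0+1)\tau L}\|u\|$. Since $\Psi\le C_0L$ on $\Lambda^+$, we conclude that
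\[
\|u\|_{L^2(\Lambda^+)}\le3e^{-\tau L}\|u\|.
\]
This inequality extends to the closure $\overline{\mathcal F}$, whose codimension in $\Ran P$ is at most $CL^2/Q$. Also $\|H_Au\|_{L^2(\Lambda^+)}\le2M\|u\|_{L^2(\Lambda^+)}+\eps\|u\|$. Thus \eqref{eq:sup} gives
\[
|u(x)|\le Ce^{-\tau L}\|u\|\quad\text{for }u\in\overline{\mathcal F}\text{ and }x\in\Lambda\cap\Omega.
\]
For an orthonormal basis $(u_j)$ of $\overline{\mathcal F}$, it follows that $\sum_j|u_j(x)|^2\le Ce^{-2\tau L}$ on $\Lambda\cap\Omega$. Complete this basis to an orthonormal basis of $\Ran P$. Each added vector contributes at most one to the trace, and so
\[
n_H([E-\eps,E+\eps],\Lambda)\le CL^2/Q+CL^2e^{-2\tau L}\le CL^2/Q.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $Q\ge0$ be the largest integer such that
\[
(C_0+1)\pi^4Q^{8m+17}\le\log(1/\eps).
\]
Suppose first that $Q\ge Q_0$, and take $\tau$ and $L$ from Theorem \ref{thm:one_scale}. Then $\tau L=\tau^4Q\le\pi^4Q^{8m+17}$. Hence $\eps\le e^{-(C_0+1)\tau L}$ and $L\le\log(1/\eps)$. The square $\Lambda$ can be covered by at most $4|\Lambda|/L^2$ squares of side $L$. Since $n_H(I,\cdot)$ is a measure, the left-hand side of \eqref{eq:main} is at most $C/Q\le C(\log(1/\eps))^{-\kappa}$.

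If $Q<Q_0$, then $\log(1/\eps)\le C$. By \eqref{eq:sup}, we have $|u(x)|\le C\|u\|$ for all $u\in\Ran P$. This gives $n_H([E-\eps,E+\eps],\Lambda)\le C|\Lambda|$, which suffices.
\end{proof}

\section{Absence of eigenvalues}\label{sec:eigenvalues}

\begin{proof}[Proof of Corollary \ref{cor:stationary}]
Gauge transformations do not change $n_H$. By stationarity, $\mathbb E\,n_{H_\sigma}(I,F+\gamma)=|F|\mathcal N(I)$ for all $\gamma\in\Gamma$. A large square $\Lambda$ contains at least $|\Lambda|/(2|F|)$ translates of $F$, so the stated bound follows by taking expectations in \eqref{eq:main}. As $M$ may be increased, $\mathcal N(\{E\})=0$ for every $E\in\R$. Almost surely, the Hilbert--Schmidt norm of $\one_{F+\gamma}\one_{\{E\}}(H_\sigma)$ then vanishes for all $\gamma$. This means that $\one_{\{E\}}(H_\sigma)=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:periodic}]
For $\gamma\in\Gamma$, the field $A(\cdot+\gamma)-A$ is curl free in $\R^2$ and hence a gradient. Thus $H$ is gauge equivalent to each of its lattice translates. Corollary \ref{cor:stationary}, applied to a probability space with one point, shows that $H$ has no eigenvalues.

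Suppose that the flux lies in $2\pi\mathbb Q$. Choose a sublattice $\Gamma'$ of finite index whose cell carries the flux $2\pi k$ with $k\in\Z$. Take a real smooth function $h$ with integral one, supported in the interior of $K_1$. The field $B-2\pi k\sum_{\gamma\in\Gamma'}h(\cdot-\gamma)$ has mean zero, so it has a bounded $\Gamma'$-periodic vector potential $A'$. In $\Omega$, the difference $A-A'$ is curl free, and its circulations lie in $2\pi\Z$. Therefore $H$ is unitarily equivalent to the periodic operator $H_{A'}+V$. The Floquet fibers of this operator have compact resolvents that depend analytically on the quasimomentum. A direct integral of such a family has no singular continuous spectrum \cite{GN98,FS06}. Since there are no eigenvalues, the spectrum is purely absolutely continuous.
\end{proof}

\begin{thebibliography}{VMD98}

\bibitem[AC79]{AC79} Y. Aharonov and A. Casher. Ground state of a spin-$1/2$ charged particle in a two-dimensional magnetic field. \emph{Phys. Rev. A}, 19:2461--2462, 1979.

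\bibitem[BK13]{BK13} J. Bourgain and A. Klein. Bounds on the density of states for Schr\"odinger operators. \emph{Invent. Math.}, 194:41--72, 2013.

\bibitem[BS98]{BS98} M. Sh. Birman and T. A. Suslina. The two-dimensional periodic magnetic Hamiltonian is absolutely continuous. \emph{St. Petersburg Math. J.}, 9:21--32, 1998.

\bibitem[Buk08]{Buk08} A. L. Bukhgeim. Recovering a potential from Cauchy data in the two-dimensional case. \emph{J. Inverse Ill-Posed Probl.}, 16:19--33, 2008.

\bibitem[CHK07]{CHK07} J.-M. Combes, P. D. Hislop, and F. Klopp. An optimal Wegner estimate and its application to the global continuity of the integrated density of states for random Schr\"odinger operators. \emph{Duke Math. J.}, 140:469--498, 2007.

\bibitem[CS83]{CS83} W. Craig and B. Simon. Log H\"older continuity of the integrated density of states for stochastic Jacobi matrices. \emph{Comm. Math. Phys.}, 90:207--218, 1983.

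\bibitem[Dan26]{Dan26} L. I. Danilov. On eigenvalues of the Landau Hamiltonian with a periodic electric potential. arXiv:2601.07495, 2026.

\bibitem[DMP97]{DMP97} T. C. Dorlas, N. Macris, and J. V. Pul\'e. The nature of the spectrum for a Landau Hamiltonian with delta impurities. \emph{J. Statist. Phys.}, 87:847--875, 1997.

\bibitem[DS84]{DS84} F. Delyon and B. Souillard. Remark on the continuity of the density of states of ergodic finite difference operators. \emph{Comm. Math. Phys.}, 94:289--291, 1984.

\bibitem[EH12]{EH12} L. Erd\H os and D. Hasler. Wegner estimate and Anderson localization for random magnetic fields. \emph{Comm. Math. Phys.}, 309:507--542, 2012.

\bibitem[FM24]{FM24} S. Fournais and L. Morin. Magnetic tunneling between disc-shaped obstacles. arXiv:2411.12384, 2024.

\bibitem[Fra06]{Fra06} R. L. Frank. On the tunneling effect for magnetic Schr\"odinger operators in antidot lattices. \emph{Asymptot. Anal.}, 48:91--120, 2006.

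\bibitem[FS06]{FS06} N. Filonov and A. V. Sobolev. Absence of the singular continuous component in spectra of analytic direct integrals. \emph{J. Math. Sci.}, 136:3826--3831, 2006.

\bibitem[GN98]{GN98} C. G\'erard and F. Nier. The Mourre theory for analytically fibered operators. \emph{J. Funct. Anal.}, 152:202--219, 1998.

\bibitem[GT11]{GT11} C. Guillarmou and L. Tzou. Calder\'on inverse problem with partial data on Riemann surfaces. \emph{Duke Math. J.}, 158:83--120, 2011.

\bibitem[IUY10]{IUY10} O. Yu. Imanuvilov, G. Uhlmann, and M. Yamamoto. The Calder\'on problem with partial data in two dimensions. \emph{J. Amer. Math. Soc.}, 23:655--691, 2010.

\bibitem[Klo10]{Klo10} F. Klopp. Absolute continuity of the spectrum of a Landau Hamiltonian perturbed by a generic periodic potential. \emph{Math. Ann.}, 347:675--687, 2010.

\bibitem[KR09]{KR09} F. Klopp and G. Raikov. The fate of the Landau levels under perturbations of constant sign. \emph{Int. Math. Res. Not.}, 2009(24):4726--4734, 2009.

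\bibitem[KT21]{KT21} P. Kuchment and J. Taskinen. Dispersion relations and spectra of periodically perforated structures. AMS meeting abstract 1167-35-314, 2021.

\bibitem[Kuc16]{Kuc16} P. Kuchment. An overview of periodic elliptic operators. \emph{Bull. Amer. Math. Soc.}, 53:343--414, 2016.

\bibitem[LL01]{LL01} E. H. Lieb and M. Loss. \emph{Analysis}. American Mathematical Society, second edition, 2001.

\bibitem[LLO26]{LLO26} T. Liimatainen, Y.-H. Lin, and P. Ola. A Schiffer-type inverse obstacle problem for the planar Schr\"odinger equation with a single measurement. arXiv preprint, October 2026.

\bibitem[PR07]{PR07} A. Pushnitski and G. Rozenblum. Eigenvalue clusters of the Landau Hamiltonian in the exterior of a compact domain. \emph{Doc. Math.}, 12:569--586, 2007.

\bibitem[Sim00]{Sim00} B. Simon. Schr\"odinger operators in the twenty-first century. In \emph{Mathematical Physics 2000}, pages 283--288. Imperial College Press, 2000.

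\bibitem[SS03]{SS03} E. Shargorodsky and A. V. Sobolev. Quasiconformal mappings and periodic spectral problems in dimension two. \emph{J. Anal. Math.}, 91:67--103, 2003.

\bibitem[SW02]{SW02} A. V. Sobolev and J. Walthoe. Absolute continuity in periodic waveguides. \emph{Proc. London Math. Soc.}, 85:717--741, 2002.

\bibitem[Tho73]{Tho73} L. E. Thomas. Time dependent approach to scattering from impurities in a crystal. \emph{Comm. Math. Phys.}, 33:335--343, 1973.

\bibitem[VMD98]{VMD98} J. Vidal, R. Mosseri, and B. Dou\c cot. Aharonov--Bohm cages in two-dimensional structures. \emph{Phys. Rev. Lett.}, 81:5888--5891, 1998.

\end{thebibliography}

\end{document}
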